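# Optimal improvement of the quantum approximate optimisation ansatz by subspace expansion on Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum subspace expansion (QSE) has been proposed as a way to lower the cost-to-solution of the quantum approximate optimisation ansatz (QAOA) for the maximum independent set of Erdős–Rényi graphs of density 1/2. I determine how large such an improvement can be. For $N$ vertices and $n=\log_2N$, fixed-depth QAOA has fidelity at most $2^{-(2-o(1))n^2}$, even with optimal angles, and the usual QSE cannot lower its cost-to-solution. A vertex-resolved QSE reaches fidelity $2^{-(1/2+o(1))n^2}$ without post-selection, using barely more than $\log\log N$ cost layers. This exponent is optimal among all circuits with $N^{o(1)}$ cost layers and arbitrary graph-independent angles, mixers and ancillas. The optimal approximation ratio in that class is 1/2.

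## I. Introduction

The QAOA [1,2] is a leading candidate for combinatorial optimisation on quantum computers, and many refinements aim to extract better solutions from its shallow circuits. Beaujeault-Taudière [3] proposed mixing time-evolved copies of the QAOA state, a QSE form of the generator coordinate method (GCM). On Erdős–Rényi graphs with up to ten vertices, this strongly increased the fidelity. An extrapolation suggested a lower cost-to-solution beyond 75 vertices. A related sampling method, with a guarantee conditional on the initial overlap, appears in [4].

In this work, the extrapolation is replaced by matching upper and lower bounds. Let $L$ be the number of cost layers and $n=\log N$, with logarithms in base two. Write the fidelity as $F=2^{-(c+o(1))n^2}$, so that a smaller $c$ is better.

| Method | Cost layers | Exponent |
|---|---|---|
| QAOA, angles optimised for the graph | $L\le(1-\varepsilon)\log n$ | $c\ge2$ |
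| The same plus the QSE of [3], counting re-encoding failures | same | $c\ge2$ |
| Vertex-resolved QSE, $r$ rounds | $O(r\log n)$ | $c\le(1+1/r)/2$ |
| Any graph-independent angles and mixers | $L=N^{o(1)}$ | $c\ge1/2$ |

The last line is the main technical result. Earlier limitations of QAOA on random instances hold at logarithmic depth on sparse graphs [5,6], and at constant or $o(\log\log N)$ depth on dense spin models [7,8]. They rely on locality, concentration or the form of the mixer. Query bounds allowing arbitrary processing were obtained in [9] for a different family of objectives. For dense random graphs, sharp classical limits are known for online algorithms [10] and single-edge queries [11]. Those do not cover cost layers, each of which acts on all edges and in superposition. To my knowledge, the bound below is the first for this problem that reaches polynomial depth.

Sections II and III introduce the problem and state the bounds on layered circuits. Section IV analyses the two subspace expansions, and Section V compares their performances. The two bounds are proved in the appendices.

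## II. Maximum independent set

Let $G=(V,E)$ have $N$ vertices. Each pair $p=\{u,v\}$ is an edge independently with probability 1/2, as recorded by a bit $A_p$. Bitstrings $x$ are identified with vertex sets, and $x_p=x_ux_v$. The cost Hamiltonian $\hat H_C$ of [3] is diagonal, with entries

$$C(x)=-|x|+\sum_pA_px_p .$$

Deleting one endpoint of each edge inside $x$ leaves an independent set of size at least $-C(x)$. The ground energy is therefore $-\alpha$, where $\alpha$ is the size of a maximum independent set (MIS). The fidelity $F$ is the probability of measuring a ground state, and the approximation ratio is $R=-\langle\hat H_C\rangle/\alpha$.

"With high probability" means with probability $1-o(1)$ over $G$, and $N$ is always taken large. Three facts will be used.

**(a)** With high probability, $\alpha=2n-2\log n+O(1)$ [12].

**(b)** Except with probability $2^{-n^3/2}$, every set $J$ with $|J|\le3n$ has at most

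$$2n^3\max(1,N2^{-|J|})\tag{1}$$

common non-neighbours. Indeed, their number $X$ is binomial with mean $\mu\le N2^{-|J|}$. Since $\mathbb E\,2^X\le e^\mu$, one has $\Pr(X\ge2\mu+n^3)\le2^{-n^3}$, and there are only $2^{O(n^2)}$ sets $J$.

**(c)** If $\alpha\le3n$ and $C(x)\le-k<0$, a uniformly random $k$-subset of $x$ is independent with probability at least $N^{-9}$. Indeed, $x$ contains an independent $k$-set. It also spans fewer than $|x|$ edges, so Turán's theorem gives $|x|\le3\alpha\le9n$.

## III. Quantum approximate optimisation ansatz

An *$L$-layer circuit* prepares the state

$$V_Le^{-i\gamma_L\hat H_C}\cdots V_1e^{-i\gamma_1\hat H_C}V_0|0\rangle\tag{2}$$

and measures $x$. The angles $\gamma_t$ are arbitrary real numbers. The $V_t$ are arbitrary unitaries on the $N$ qubits and any number of ancillas. Neither depends on $G$.

This class contains the standard QAOA, where $V_0$ prepares $|+\rangle^{\otimes N}$ and $V_t=e^{i\beta_t\sum_vX_v}$. It allows intermediate measurements and classical feedback, by deferring the measurements. It also allows controlled evolutions, since $C(0)=0$ and the register can be conditionally swapped with zeros. Angles optimised for each graph are treated in Section V.

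Let $q(k)$ be the probability, over $G$ and the measurement, that the output is an independent set of size $k$.

**Theorem 1.** *With $M=\binom k2$, every $L$-layer circuit satisfies*

$$q(k)\le2^{-M}(M+1)^{2^LLk}.$$

**Theorem 2.** *For $1\le L\le N$ and $n\le k\le3n$, every $L$-layer circuit satisfies*

$$q(k)\le L^{12k}\,2^{-(k-n)^2/2+O(n^{7/4}\log n)},$$

*with an absolute implied constant.*

A random guess achieves $2^{-M}$, so Theorem 1 says that shallow circuits do little better than guessing. Theorem 2 says that circuits of subpolynomial depth stall near size $n$, as the greedy algorithm does.

## IV. Generator coordinate method

### A. Global subspace expansion

The GCM forms a state $|\Psi\rangle\propto\sum_{m=0}^{K-1}f_m|\chi_m\rangle$ from $K$ normalised trial states. In [3], $|\chi_m\rangle=e^{-it_m\hat H_C}|\Phi_0\rangle$, where $|\Phi_0\rangle$ is the QAOA state. The solution is read out by re-encoding $|\Psi\rangle$ with a linear combination of unitaries (LCU). This produces the vector $\sum_mf_m|\chi_m\rangle/\sum_m|f_m|$, whose squared norm is the success probability $p_0$.

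**Proposition 3.** *For every graph and all weights, $p_0F(\Psi)\le\max_mF(\chi_m)$. For the QSE of [3], $p_0F(\Psi)\le F(\Phi_0)$.*

*Proof.* Let $P$ project on the ground space. The triangle inequality gives

$$\sqrt{p_0F(\Psi)}=\frac{\|\sum_mf_mP\chi_m\|}{\sum_m|f_m|}\le\max_m\|P\chi_m\|.$$

For the QSE, $P$ commutes with $e^{-it\hat H_C}$, so every $\|P\chi_m\|$ equals $\|P\Phi_0\|$. ∎

That diagonal evolution leaves the sampling probabilities unchanged is also noted in [4]. The fidelities reported in [3] are conditional on successful re-encoding, and the crossover criterion there omits $p_0$. Once $p_0$ is included, that protocol has no crossover at any size.

### B. Vertex-resolved subspace expansion

The loss arises because a single failed filter discards the whole run. It can be avoided by giving each vertex its own generator coordinate, so that a failed filter discards only that vertex.

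Let $J$ be a block of $s$ chosen vertices and $W$ a disjoint pool of candidates. Let $d_v$ be the number of neighbours of $v$ in $J$, and let $K$ be the smallest power of two exceeding $s$. The $K$ equally spaced times $2\pi m/K$ give the exact filter

$$\frac1K\sum_{m=0}^{K-1}e^{-2\pi imd_v/K}=\mathbf 1[d_v=0].\tag{3}$$

All these filters can be applied at once with $2\log K$ cost layers. Give each $v\in W$ a register $|m_v\rangle$ in uniform superposition. For each bit position $b$, let $y\subseteq W$ contain the vertices whose $m_v$ has bit $b$ set, and let $\gamma=2\pi2^b/K$.

Load $J\cup y$ into the main register and apply $e^{-i\gamma\hat H_C}$. Then unload $J$, apply $e^{i\gamma\hat H_C}$, and unload $y$. Since

$$C(J\cup y)-C(y)=C(J)+\sum_{v\in y}d_v ,$$

the total phase is $\prod_ve^{-2\pi im_vd_v/K}$, up to a factor depending only on $J$. After Hadamard gates, Eq. (3) shows that register $v$ reads zero with certainty if $d_v=0$, and never otherwise. Similar differences of queries are used to learn graphs in [13].

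Start with $W=V$. A *round* draws a uniformly random $s$-subset $J$ of $W$, moves it to the output, and removes its neighbours from $W$ using the filter. A draw is skipped if the pool is too small. I consider two schedules.

- **Schedule A.** Run $r\le\sqrt n$ rounds with $s=\lceil n/r\rceil$. Then choose a size uniformly in $\{0,\dots,\lfloor3n\rfloor\}$, and add a uniformly random subset of the pool of that size. This uses $2r\lceil\log(s+1)\rceil$ layers.
- **Schedule B.** Run $\lceil3n\rceil$ rounds with $s=1$ and $K=2$. This uses $2\lceil3n\rceil$ layers.

Both are circuits of the form (2) with polynomially many gates. They need no kernel estimation, optimisation or post-selection.

**Theorem 4.** *With high probability, Schedule A has*

$$F\ge2^{-(1+1/r)n^2/2-O(n\log n)},$$

*and Schedule B has $F\ge2^{-n^2/2-O(n\log n)}$ and $R\ge1/2-o(1)$.*

*Proof.* Assume (a) and (b), and fix an MIS $S$. For Schedule A, note that $(r-1)s<n\le rs\le n+r\le\alpha$. Fix $r$ disjoint blocks of size $s$ in $S$.

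If the first $i<r$ blocks have been drawn, the pool contains the rest of $S$ and has size at most $2n^32^{n-is}$. The next block is then drawn with probability at least $(2n^32^{n-is})^{-s}$. With $u=rs$,

$$\sum_{i=0}^{r-1}s(n-is)=un-\frac{u^2}2+\frac{us}2\le\frac{n^2}{2}\Big(1+\frac1r\Big)+O(n).$$

The final pool has at most $2n^3$ vertices, so the last step completes $S$ with probability $2^{-O(n\log n)}$.

For Schedule B, the same argument gives probability at least $(2n^3)^{-3n}2^{-\sum_{0\le i<n}(n-i)}$ of producing $S$. Its output is that of the random greedy algorithm, which has size $(1+o(1))n$ with probability $1-o(1)$ [14]. ∎

## V. When does subspace expansion outperform QAOA?

**Theorem 5.** *Fix $\varepsilon>0$. For any given sequence of circuits, the following statements hold with high probability.*

1. *If $L\le(1-\varepsilon)\log n$, then $F\le2^{-(2-o(1))n^2}$ and $R\le o(1)$.*
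2. *If $L\le N^\tau$ with fixed $0<\tau<1/48$, then $F\le2^{-(1/2-24\tau-o(1))n^2}$ and $R\le1/2+\sqrt{12\tau}+o(1)$.*
3. *If $L=N^{o(1)}$, then $F\le2^{-(1/2-o(1))n^2}$ and $R\le1/2+o(1)$.*

*For the standard QAOA with $L=o(n)$, these bounds also hold when the angles are optimised for $G$.*

*Proof.* Let $P_k$ be the probability that $C(x)\le-k$ on a given graph. Drawing a random $k$-subset of $x$ can be included in $V_L$. By (a), (c) and Markov's inequality, $P_k\le N^{10}\bar q(k)$ with high probability, where $\bar q(k)$ is the bound of Theorem 1 or 2.

For the fidelity, use $F\le P_k$ with $k=\lfloor2n-3\log n\rfloor$. For the ratio, use $R\le k/\alpha+P_k$, with $\delta>0$ fixed and arbitrarily small.

In case 1, $(M+1)^{2^LLk}=2^{o(n^2)}$ for $k\le3n$, and one takes $k=\lceil\delta n\rceil$. In case 2, one takes $k=\lceil(1+\sqrt{48\tau}+\delta)n\rceil$. Case 3 follows by letting $\tau\to0$.

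For optimised angles, project the QAOA state on $\{C\le-k\}$. The result is a vector-valued trigonometric polynomial in the $2L$ angles, with at most $N^{4L}$ integer frequency vectors. By Cauchy–Schwarz and Parseval, its maximal squared norm is at most $N^{4L}$ times its mean over uniform angles. The fixed-angle bounds apply to this mean, and $N^{4L}=2^{o(n^2)}$. ∎

The cost-to-solution is the number of gates per run divided by $F$. Theorems 4 and 5 have three consequences.

**A proven crossover.** Compare Schedule A with optimally trained QAOA of any fixed depth, such as the $L=20$ of [3]. One round lowers the cost-to-solution by a factor of at least $2^{(1-o(1))n^2}$. Letting $r$ grow raises this factor to

$$2^{(3/2-o(1))n^2}=N^{(3/2-o(1))\log N}.$$

By Proposition 3, the same gain holds over the protocol of [3].

**A sharp depth scale.** The best exponent is 2 for $L\le(1-\varepsilon)\log n$, where guessing attains it. It is 1/2 whenever $L/\log n\to\infty$ and $L=N^{o(1)}$. The transition thus occurs at depth of order $\log\log N$.

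**Optimality among generator coordinate methods.** Take $K=2^{o(n^2)}$ trial states, each prepared by a circuit (2) with $N^{o(1)}$ layers. Proposition 3 and a union bound give $p_0F\le2^{-(1/2-o(1))n^2}$, even with the best weights for each graph.

## VI. Conclusion

Subspace expansion improves on fixed-depth QAOA by a superpolynomial factor when it is resolved by vertex. The resulting fidelity exponent and approximation ratio are optimal at subpolynomial depth.

The results have limits. They are asymptotic and give no practical crossover size. Angles optimised for the graph are covered only for $L=o(n)$. Some depth restriction is necessary, since $2N$ layers reveal the whole graph through the filter (3).

No new running-time record for the MIS is claimed. The optimal scheme samples a blocked greedy distribution, and its exponent 1/2 equals the best known classical one [15]. Amplitude amplification lowers it to 1/4 at superpolynomial depth, as quantum backtracking already does [16]. Theorem 5 shows that, for circuits of the form (2), beating the classical exponent requires depth at least polynomial in $N$.

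## Appendix A: Shallow circuits

The proof of Theorem 1 adapts the halving algorithm of learning theory [17]. A related argument shows that the AND function is not a short sum of characters [18].

Fix a $k$-set $S$ and all adjacency bits except those inside $S$, which form a string $b\in\{0,1\}^M$. Let $f(b)$ be the projection of the state (2) on the output $S$. Inserting a resolution of the identity on the qubits of $S$ at every cost layer gives

$$f(b)=\sum_{z\in\{0,1\}^{S\times L}}c_z\prod_{p\subset S}X_{z,p}^{\,b_p},\qquad X_{z,p}=e^{-i\sum_t\gamma_tz^t_p}.$$

The vectors $c_z$ do not depend on $b$. For each $p$, the phase $X_{z,p}$ takes at most $2^L$ values.

Build a binary tree that examines the pairs in a fixed order. Each node carries a set $Z$ of strings $z$, initially all $2^{Lk}$ of them. At a node examining $p$, let $\mu_p$ be the most frequent value of $X_{z,p}$ on $Z$. The child $\sigma_p=+1$ keeps $Z$. The child $\sigma_p=-1$ removes all $z$ with $X_{z,p}=\mu_p$, and is deleted if nothing remains.

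Each minus sign removes at least a fraction $2^{-L}$ of $Z$. A leaf therefore has at most $2^LLk$ minus signs, and the number of leaves is $\Gamma\le(M+1)^{2^LLk}$.

For a leaf $\sigma$, put $g_\sigma(b)=\prod_p(\sigma_p/\mu_p)^{b_p}$, with the values $\mu_p$ along its branch. These functions are orthonormal for uniform $b$, because two branches first differ by a sign at a common node. Moreover, for every $z$,

$$\sum_\sigma\mathbb E_b\Big[g_\sigma(b)\prod_pX_{z,p}^{\,b_p}\Big]=\sum_\sigma\prod_p\frac{1+\sigma_pX_{z,p}/\mu_p}{2}=1 .$$

The last equality holds because the factors of two siblings sum to one, and a deleted branch has a vanishing factor for every $z$.

Hence $f(0)=\mathbb E_b[f\sum_\sigma g_\sigma]$, and Cauchy–Schwarz gives $\|f(0)\|^2\le\Gamma\,\mathbb E_b\|f(b)\|^2$. The set $S$ is independent exactly when $b=0$, which has probability $2^{-M}$. Averaging over the other bits and summing over $S$ gives $q(k)\le2^{-M}\Gamma$. ∎

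## Appendix B: Circuits of polynomial depth

The proof of Theorem 2 has two parts. Subsections 1–4 simulate the circuit by one whose layers probe a short list of vertices strongly and all other pairs weakly. Subsections 5 and 6 bound the success of such circuits.

Purifying the input follows Zhandry [19], and sampling the purification is in the spirit of [20]. Lemma 9 is a variant of the measure-and-reprogram technique [21].

Throughout, set

$$h=\lfloor n\rfloor+1,\qquad\kappa=n^{-4},\qquad\lambda=Ln^4,\qquad\eta=2^{-\sqrt n}/L .$$

The term $-|x|$ of the cost is absorbed in the $V_t$.

### 1. Purification

Store each $A_p$ in a qubit initialised to $|+\rangle$. Let $\Psi_t$ be the joint state after $V_t$. For $U\subseteq V$, define

$$|\theta\rangle_U=\bigotimes_{p\subset U}\frac{|0\rangle+e^{i\theta_p}|1\rangle}{\sqrt2},\qquad d_U(\theta,\theta')=\sum_{p\subset U}|e^{i\theta_p}-e^{i\theta'_p}|^2 .$$

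Let $\mathcal C_t(U)$ be the set of arrays $\theta_p=-\sum_{\ell\le t}\gamma_\ell z^\ell_p$ with $z\in\{0,1\}^{U\times t}$. It has at most $2^{L|U|}$ elements.

**Lemma 6.** *Suppose an outcome of a randomised measurement has probability at most $\delta$ on every normalised state $\Phi\otimes|\theta\rangle_U$ with $\theta\in\mathcal C_t(U)$. Then its probability on $\Psi_t$ is at most $4^{L|U|}\delta$.*

*Proof.* Resolving the qubits of $U$ at each layer writes $\Psi_t$ as a sum of at most $2^{L|U|}$ vectors of this product form, each of norm at most one. Apply Cauchy–Schwarz. ∎

### 2. Estimating the accumulated phases

A *label* consists of a parity, a level $i\in\{1,\dots,h\}$, and a role, "fit" or "test". Independently, each pair receives each of these $4h$ labels with probability $\kappa$, and is otherwise unlabelled.

*Estimator $t$* measures only pairs whose label has the parity of $t$. It starts with $U_1=V$ and proceeds as follows for $i=1,\dots,h$.

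1. Measure each level-$i$ fit pair inside $U_i$ in the $X$ or $Y$ basis at random. Record the result as $\xi_p=\pm1$ or $\pm\sqrt{-1}$, respectively. Choose $\theta^{(i)}\in\mathcal C_t(U_i)$ maximising the score $\sum_p\operatorname{Re}(\bar\xi_pe^{i\theta_p})$.
2. Measure each level-$i$ test pair inside $U_i$ in the basis $\{|\theta^{(i)}_p\rangle,|\theta^{(i)}_p+\pi\rangle\}$. Call the second outcome a *mismatch*.
3. Let $U_{i+1}$ contain the vertices incident to more than $\lambda$ of these mismatches.

The output is the array $\varphi$ equal to $\theta^{(i)}$ on pairs inside $U_i$ but not inside $U_{i+1}$, and zero inside $U_{h+1}$. The estimator *terminates* if $U_{h+1}$ is empty.

Consider the following experiment on $\Psi_{t-1}$. Measure $x$, and run estimator $t-1$ to obtain $\varphi$. Then apply cost layer $t$, and run estimator $t$ to obtain $\varphi'$. Define the discrepancy

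$$D_p=\varphi_p-\gamma_tx_p-\varphi'_p .$$

**Lemma 7.** *Except with probability $2^{-n^3}$, over labels and outcomes, both estimators terminate and*

$$d_U(D,0)\le32\lambda|U|/\kappa\quad\text{for all }U\subseteq V.\tag{4}$$

*Proof.* Fix $U$ with $|U|=u$. First consider one estimator acting on a state $\Phi\otimes|\theta\rangle_U$, with $\theta$ in its class $\mathcal C_t(U)$.

The outcomes inside $U$ can be drawn in advance, independently for each pair. For fitting, $\mathbb E\xi_p=e^{i\theta_p}/2$. For testing against any $\theta'$, a mismatch occurs when a uniform variable in $[0,1]$ falls below $|e^{i\theta'_p}-e^{i\theta_p}|^2/4$. Two bad events must be controlled.

*First event: $U_i=U$, and level $i$ has more than $\lambda u/4$ mismatches.* Fix a candidate $\theta'$, and put $Y=d_U(\theta',\theta)$ and $\Delta_p=|e^{i\theta'_p}-e^{i\theta_p}|$.

The contribution $Z_p$ of a pair to the score of $\theta'$ minus that of $\theta$ satisfies

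$$|Z_p|\le2,\qquad\mathbb EZ_p=-\kappa\Delta_p^2/4,\qquad\mathbb EZ_p^2\le\kappa\Delta_p^2 .$$

Thus $\mathbb Ee^{Z_p/8}\le e^{-\kappa\Delta_p^2/64}$. If $\kappa Y\ge\lambda u/2$, the candidate scores at least as well as $\theta$ with probability at most $e^{-\lambda u/128}$.

Otherwise, its expected number of mismatches is below $\lambda u/8$. By Chernoff's bound, that number exceeds $\lambda u/4$ with probability at most $e^{-\lambda u/24}$. Summing over candidates and levels bounds the first event by $h2^{Lu}e^{-\lambda u/128}$.

*Second event: the estimator terminates and $d_U(\varphi,\theta)>8\lambda u/\kappa$.* The restriction of $\varphi$ to $U$ is described by the last level of each vertex and the restrictions of the $\theta^{(i)}$. There are at most $2^{2Lhu}$ descriptions.

For a fixed description, count the mismatches on pairs in $U$ that are tested at the level defining their $\varphi_p$. This is a sum of independent Bernoulli variables with mean $\kappa d_U(\varphi,\theta)/4>2\lambda u$.

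For the description actually produced, the count is at most $\lambda u$. Indeed, each such mismatch has an endpoint that drops out at that level, and this endpoint has at most $\lambda$ mismatches there. Chernoff's bound therefore bounds the second event by $2^{2Lhu}e^{-\lambda u/4}$.

Now run the full experiment on $\Phi\otimes|\theta\rangle_U$ with $\theta\in\mathcal C_{t-1}(U)$. Given $x$, the two estimators act on disjoint qubits, with true phases $\theta_p$ and $\theta_p-\gamma_tx_p$. If both terminate and neither suffers the second event, the triangle inequality gives (4) for $U$.

Apply Lemma 6 to the first event, and to the event that both estimators terminate but (4) fails for $U$. Summing over all $U$ gives a total probability of at most

$$\sum_{u\ge1}N^u4^{Lu}\,2^{O(Lnu)}e^{-Ln^4u/128}\le2^{-n^3}.$$

Finally, if the first event never occurs, then $|U_{i+1}|\le|U_i|/2$ at every level, so both estimators terminate. ∎

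### 3. The discrepancy is concentrated on few vertices

**Lemma 8.** *If $D$ satisfies (4), there is a set $\Lambda(D)$ of at most $B=L^92^{O(\sqrt n)}$ vertices such that $|e^{iD_p}-1|\le\eta$ for every pair $p$ disjoint from $\Lambda(D)$.*

*Proof.* Each estimator outputs a sum over $i$ of $\theta^{(i)}$ restricted to $U_i$, minus $\theta^{(i)}$ restricted to $U_{i+1}$. Hence, for $u\ne v$,

$$D_{uv}=\sum_{\ell=1}^{Q}g_\ell\,y_u^\ell y_v^\ell,\qquad Q=5hL,$$

with real $g_\ell$ and vectors $y_u\in\{0,1\}^Q$. Put $w=Q^2$, so that $2^w>(w+1)^Q$.

Suppose that $m\ge w$ disjoint pairs $\{u_a,v_a\}$ all have $|e^{iD}-1|>\eta$. Applying (4) to their endpoints gives

$$\sum_{a\ne b}|e^{iD_{u_av_b}}-1|^2\le64\lambda m/\kappa .$$

By averaging, some set $I$ of $w$ indices has the corresponding sum at most $64\lambda w^2/(\kappa m)$.

The $2^w$ subset sums of the vectors $(y_{u_a})_{a\in I}$ lie in $\{0,\dots,w\}^Q$, so two coincide. This gives a relation $\sum_{a\in I}\sigma_ay_{u_a}=0$ with $\sigma_a\in\{0,\pm1\}$ and some $\sigma_b\ne0$. Consequently $\sum_{a\in I}\sigma_aD_{u_av_b}=0$, and

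$$\eta<|e^{iD_{u_bv_b}}-1|\le\sum_{a\in I\setminus\{b\}}|e^{iD_{u_av_b}}-1|\le\sqrt{\frac{64\lambda w^3}{\kappa m}} .$$

Thus $m<64\lambda w^3/(\kappa\eta^2)$. Take $\Lambda(D)$ to be the endpoints of a maximal matching of pairs with $|e^{iD}-1|>\eta$, and set $B=128\lambda w^3/(\kappa\eta^2)$. ∎

### 4. An equivalent circuit

Fix the labels. Let $a$ denote the adjacency bits of the unlabelled pairs, and write $\langle\theta,a\rangle=\sum_{p\text{ unlabelled}}\theta_pa_p$. Treat the qubits of the labelled pairs as workspace.

Layer $t$ then equals $O_te^{-i\gamma_t\langle x,a\rangle}$, where $O_t$ does not depend on $a$. For fixed $x$, the operator $O_t$ is a product of one-qubit phases on labelled pairs.

With fresh ancillas, estimator $t$ is a projective measurement $\{P_t(\varphi)\}$. Define the unitary

$$W_t=\sum_\varphi P_t(\varphi)e^{-i\langle\varphi,a\rangle},\qquad W_0=1.$$

It commutes with $V_t$ and with the output measurement. Multiplying the state at time $t$ by $W_t$ therefore preserves the output distribution, and replaces layer $t$ by

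$$W_t\,O_te^{-i\gamma_t\langle x,a\rangle}\,W_{t-1}^\dagger=O_t\sum_DQ_t(D)\,e^{i\langle D,a\rangle}.\tag{5}$$

Here $Q_t(D)$ is the sum of the products

$$O_t^\dagger P_t(\varphi')O_t\cdot|x\rangle\langle x|\cdot P_{t-1}(\varphi)$$

over triples with discrepancy $D$. The three factors commute, because the two estimators use disjoint qubits. Thus $\{Q_t(D)\}$ is a projective measurement independent of $a$.

It also commutes with $W_{t-1}$. Its outcome distribution, averaged over $a$ and the labels, is therefore that of the experiment in Lemma 7.

Whenever $D$ violates (4), replace its phase in (5) by one and set $\Lambda(D)=\varnothing$. Making this replacement one layer at a time changes the final state by a vector of mean squared norm at most $4L^22^{-n^3}$.

Call a $k$-set *free* if all its pairs are unlabelled and have $a_p=0$. The original output is independent of the labels, and a given $k$-set contains a labelled pair with probability at most $4h\kappa\binom k2\le1/2$. Hence

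$$q(k)\le4q'+16L^22^{-n^3},\tag{6}$$

where $q'$ is the probability that the modified circuit outputs a free $k$-set. It remains to bound $q'$ for each fixed labelling.

### 5. Sums over paths

Write $\Lambda_t=\Lambda(D)$ for the list associated with the outcome at step $t$. Regard the output measurement as step $L+1$. Its list is the output if that has size $k$, and is empty otherwise. Every list has at most $B$ vertices. A vertex is *hit* at step $t$ if it lies in $\Lambda_t$.

Expand the state as a sum over sequences of outcomes, or *paths*. For an event $\mathcal E$ depending on the first $t$ outcomes, let $\psi_t[\mathcal E]$ be the sum over paths in $\mathcal E$. It is taken just after the $t$-th projector and before the $t$-th phase. This vector is linear in the indicator of $\mathcal E$, and completing the circuit preserves its norm.

Given a set $I$ and deadlines $d\in\{t-1,t\}^I$, let $\mathcal E_{I,d}$ be the event that every $v\in I$ is hit by step $d_v$.

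**Lemma 9.** *For all $a$, $t$ and $i$,*

$$\sum_{|I|=i}\sum_d\|\psi_t[\mathcal E_{I,d}]\|^2\le\big(2(L+1)^2B\big)^i .$$

*Proof.* It suffices to sum over ordered tuples $(v_1,\dots,v_i)$, with one of $2^i$ deadline patterns attached to the positions. Split each event according to the last step $s_\ell\le d_\ell$ at which $v_\ell$ is hit. There are at most $(L+1)^i$ choices of these steps, and Cauchy–Schwarz costs another factor $(L+1)^i$.

Fix the steps. At step $\tau$, the event inserts two commuting projectors. The first requires $v_\ell\in\Lambda_\tau$ whenever $s_\ell=\tau$. The second requires $v_\ell\notin\Lambda_\tau$ whenever $s_\ell<\tau\le d_\ell$.

The vector entering step $\tau$ depends only on the $v_\ell$ with $s_\ell<\tau$. Summing its projected squared norm over the vertices with $s_\ell=\tau$ costs at most a factor $B$ per vertex. Working backwards from $\tau=t$ bounds the sum over tuples by $B^i$. ∎

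Put $j=\lceil n\rceil$. For a $k$-set $S$ with no labelled pair, let $H_t$ be the set of its vertices hit by step $t$, with $H_0=\varnothing$. For $J\subset S$ with $|J|<j$, define

$$f_{S,J,t}(a)=\psi_t\big[\,H_{t-1}=J,\ |H_t|\ge j\,\big].$$

**Lemma 10.** *Regard $f=f_{S,J,t}$ as a function of the bits $b$ inside $S\setminus J$, with the other bits fixed. For $m=\lfloor n^{7/4}\rfloor$,*

$$\|f(0)\|^2\le2k^{2m}\,\mathbb E_b\|f(b)\|^2+2^{1-n^{9/4}} .$$

*Proof.* Split $f$ according to the first hitting times of the vertices of $J$. This gives at most $(L+1)^k$ terms, each a product of projectors and unitaries applied to a unit vector.

No vertex of $S\setminus J$ is hit before step $t$. By Lemma 8, every phase $D_p$ multiplying a bit of $b$ can be chosen in $[-2\eta,2\eta]$ modulo $2\pi$.

Extend $f$ to real $b$. By the product rule, a mixed derivative in $d$ distinct bits has norm at most $(L+1)^k(2\eta L)^d$. Each Fourier–Walsh coefficient of degree $d$ is $2^{-d}$ times an average of such a derivative, up to sign. Its norm is thus at most $(L+1)^k2^{-d\sqrt n}$.

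The vector $f(0)$ is the sum of all these coefficients. There are at most $k^{2m}$ of degree at most $m$. By Cauchy–Schwarz and Parseval, their sum has norm at most $k^m(\mathbb E_b\|f\|^2)^{1/2}$. The others contribute at most

$$(L+1)^k\sum_{d>m}k^{2d}2^{-d\sqrt n}\le2^{-n^{9/4}/2},$$

since $(L+1)^k=2^{O(n^2)}$. ∎

### 6. Completion of the proof

On every path with output $S$, one has $H_{L+1}=S$. There is then a unique first step at which $|H_t|\ge j$. By the triangle inequality and Cauchy–Schwarz, the probability of output $S$ is at most

$$(L+1)2^k\sum_{t,J}\|f_{S,J,t}(a)\|^2 .$$

Let $\mathbf 1_{J,S}$ indicate that every pair between $J$ and $S\setminus J$ is unlabelled and has $a_p=0$. If $S$ is free, this indicator equals one, and the bits inside $S\setminus J$ vanish. Those bits are independent of the indicator, so Lemma 10 gives

$$q'\le(L+1)2^{k+1}k^{2m}\;\mathbb E\sum_{S,J,t}2^{-\binom{k-|J|}2}\,\mathbf 1_{J,S}\,\|f_{S,J,t}\|^2+2^{-n^{9/4}+O(n^2)}.\tag{7}$$

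Next, inclusion–exclusion gives

$$\mathbf 1[H_{t-1}=J]=\sum_{J\subseteq J'\subseteq S}(-1)^{|J'\setminus J|}\,\mathbf 1[J'\subseteq H_{t-1}],$$

$$\mathbf 1[|H_t|\ge j]=\sum_{\substack{J''\subseteq S\\|J''|\ge j}}(-1)^{|J''|-j}\binom{|J''|-1}{j-1}\mathbf 1[J''\subseteq H_t].$$

Each product of two terms is a multiple of the indicator of an event $\mathcal E_{I,d}$, with $I=J'\cup J''$. Therefore

$$\|f_{S,J,t}\|^2\le2^{O(k)}\sum_{\substack{J\subseteq I\subseteq S\\|I|\ge j}}\sum_d\|\psi_t[\mathcal E_{I,d}]\|^2 .$$

The vectors on the right do not depend on $S$, so the sum over $S$ in (7) reduces to counting.

Put $i=|J|<n$. When (1) holds, the number of sets $S\supseteq I$ with $\mathbf 1_{J,S}=1$ is at most

$$(2n^32^{n-i})^{k-|I|}\le(2n^3)^k\,2^{(n-i)(k-n)} .$$

The exponents combine as

$$(n-i)(k-n)-\binom{k-i}2=-\frac{(k-n)^2}2-\frac{(n-i)^2}2+\frac{k-i}2\le-\frac{(k-n)^2}{2}+\frac k2 .$$

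When (1) fails, bound the number of sets by $N^k$. Lemma 9 holds for every $a$, so these inputs contribute only $2^{-n^3/2+O(n^2)}$.

There are at most $2^k$ choices of $J$ in $I$, and $L+1$ choices of $t$. Summing over $I$ and $d$ with Lemma 9 yields

$$q'\le(L+1)^2\,2^{O(k)}k^{2m}(2n^3)^k\big(2(L+1)^2B\big)^k\,2^{-(k-n)^2/2}+2^{-n^{9/4}+O(n^2)} .$$

Since $B=L^92^{O(\sqrt n)}$ and $k\le3n$, the first term is at most

$$L^{12k}\,2^{-(k-n)^2/2+O(n^{7/4}\log n)}.$$

The second term and the error in (6) are smaller than $2^{-2n^2}$, and are absorbed. This proves Theorem 2. ∎
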